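\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{GM}{Theorem [Gursky and Malchiodi]}
\newtheorem*{LS}{Theorem [Lusternik and Schnirelmann]}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Cat}{\operatorname{Cat}}

\begin{document}

\title[Constant $Q$-curvature on products]{A short proof of multiplicity for constant $Q$-curvature metrics on Riemannian products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Key words}: Paneitz-Branson equation, $Q$-curvature, Lusternik-Schnirelmann category, localized Sobolev inequality.}

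\begin{abstract}
Alarc\'on, Petean and Rey showed that the conformal class of the product of a closed manifold $M$ with a small positive Einstein manifold contains at least $\Cat(M)$ metrics of constant $Q$-curvature. We give a short proof of their theorem, under the same dimensional hypotheses. The concentration analysis is replaced by one inequality, which follows from a fixed partition of unity and H\"older's inequality. No solution of the limit equation is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a Riemannian metric on a closed manifold of dimension $N\ge5$, and put
\[
c_N=\frac{N^2-4N+8}{2(N-1)(N-2)},\qquad d_N=\frac{N^3-4N^2+16N-16}{8(N-1)^2(N-2)^2}.
\]
With the convention $\Delta=\diver\nabla$, the $Q$-curvature of Thomas Branson \cite{Branson} and the operator of Stephen Paneitz \cite{Paneitz} are
\begin{align}
Q_\g&=-\frac{1}{2(N-1)}\Delta_\g\scal_\g-\frac{2}{(N-2)^2}|\Ric_\g|^2+d_N\scal_\g^2,\label{Q}\\
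P_\g u&=\Delta_\g^2u-\diver_\g\Big(c_N\scal_\g\nabla u-\frac4{N-2}\Ric_\g(\nabla u)\Big)+\frac{N-4}{2}Q_\g u.\label{P}
\end{align}
Each positive solution of the Paneitz-Branson equation
\begin{equation}\label{PB}
P_\g u=u^{\frac{N+4}{N-4}}
\end{equation}
gives a conformal metric $u^{4/(N-4)}\g$ whose $Q$-curvature is the constant $2/(N-4)$.

Matthew Gursky and Andrea Malchiodi \cite{GM} found a maximum principle for $P_\g$ and used it to solve \eqref{PB} when $\scal_\g\ge0$ and $0\not\equiv Q_\g\ge0$. Fengbo Hang and Paul Yang \cite{HY} weakened the first condition to positivity of the Yamabe invariant. Several solutions may coexist. Examples were produced through bifurcation theory by Renato Bettiol, Paolo Piccione and Yannick Sire \cite{BPS}, and by Jurgen Julio-Batalla and Jimmy Petean \cite{JP}.

For products with a small factor, the number of solutions is bounded below by the topology of the other factor. Petean \cite{Petean} showed this for the Yamabe equation. The fourth order result is due to Salom\'on Alarc\'on, Jimmy Petean and Carolina Rey \cite{APR}, and our purpose is to give a simpler proof of it.

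\begin{theorem}[{\cite[Theorem 1.1]{APR}}]\label{main}
Let $(M^n,g)$ and $(X^m,h)$ be closed Riemannian manifolds with $N=n+m\ge5$ and $\Ric_h=\Lambda_0h$, $\Lambda_0>0$. Suppose that $m\ge3$, or that $m=2$ and $n\ge7$. For every sufficiently small $\ep>0$, Equation \eqref{PB} for $\g=g+\ep^2h$ has at least $\Cat(M)$ smooth positive solutions, all constant along $X$.
\end{theorem}

The Lusternik-Schnirelmann category $\Cat(Z)$ of a space $Z$ is the least size of a cover of $Z$ by closed sets that are contractible in $Z$. For a manifold, open sets give the same number. We take $M$ and $X$ connected, since components can be treated separately. The same argument proves the second theorem of \cite{APR}.

\begin{theorem}[{\cite[Theorem 1.2]{APR}}]\label{main2}
Let $a,b>0$ satisfy $b^2\ge4a$, and let $q>1$, with $q<\frac{n+4}{n-4}$ if $n>4$. For every sufficiently small $\ep>0$, the equation
\[
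\Delta_g^2u-b\ep^{-2}\Delta_gu+a\ep^{-4}u=u^q
\]
has at least $\Cat(M)$ smooth positive solutions on the closed manifold $(M^n,g)$.
\end{theorem}

Solutions of this kind were later constructed by Lyapunov-Schmidt reduction in \cite{AMMR}. Like \cite{APR}, we follow the photography method of Vieri Benci and Giovanna Cerami \cite{BC}, which was brought to manifolds by Benci, Claudio Bonanno and Anna Maria Micheletti \cite{BBM}. One maps $M$ into a set of functions of low energy and comes back to $M$ by a barycenter. The main task is to show that functions of low energy concentrate.

In \cite{APR}, as in \cite{Petean}, this takes several steps. The limit of the least energy is computed, a ball of radius comparable to $\ep$ carrying some mass is located, the function is cut along a suitable annulus, and an energy splitting estimate gives a contradiction. We replace all of these steps by the inequality
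\begin{equation}\label{intro}
\sup_{x\in M}\left(\frac{\int_{B_g(x,r)}|u|^p}{\int_M|u|^p}\right)^{1-\frac2p}\ \ge\ \frac{S}{\kappa^2\,Y_\ep(u)},
\end{equation}
valid for \emph{every} nonzero $u\in H^2(M)$. Here $p=q+1$, $Y_\ep$ is the Sobolev quotient of the problem, $S$ is the infimum of the Euclidean quotient, and $\kappa>1$ is as close to $1$ as we wish when $r$, and then $\ep$, are small. We also dispense with the Nehari manifold, the Riemannian center of mass and the ground state on $\re^n$.

The ingredients of \eqref{intro} are classical. Transferring a sharp Sobolev constant to a manifold by a partition of unity is an idea of Thierry Aubin \cite{Aubin}, used in \cite[Section 5]{APR}. The accompanying energy estimate is a form of IMS localization \cite[Section 3.1]{CFKS}. Factoring out the largest local mass is the device of \cite[Lemma 5.3]{BBM} and \cite[Section 6]{APR}, where it shows that some ball carries a definite amount of mass. Our observation is that the two arguments can be run at once, with no loss in the constant, so that one ball carries almost all the mass. This is close in spirit to Aubin's improved inequality for functions whose mass is spread out \cite{Aubin2}.

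Sections \ref{s2} and \ref{s3} reduce both theorems to a bound for the category of a set $\Sigma_{\ep,d}$. Section \ref{s4} provides a radial test function on $\re^n$, and Section \ref{s5} compares $M$ with $\re^n$. Inequality \eqref{intro} is proved in Section \ref{s6}, and the bound for the category in Section \ref{s7}. Besides Sobolev embeddings and linear elliptic theory, we quote three results, each stated where it is used: the maximum principle of \cite{GM}, the Lusternik-Schnirelmann theorem and the Riesz rearrangement inequality.

\section{The Paneitz operator of the product}\label{s2}

It is convenient to expand $M$ rather than shrink $X$, so we put $g_\ep=\ep^{-2}g$, with $0<\ep\le 1$. \emph{From now on, the operators $\nabla$, $\Delta$, $\diver$, the volume element $dv$ and all norms on $M$ are those of $g_\ep$.} Only the open balls $B_g(x,r)$ and the exponential map refer to $g$. The following computation is essentially that of \cite[Section 2]{APR}.

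\begin{lemma}\label{product}
Under the hypotheses of Theorem \ref{main}, the operator $P_{g_\ep+h}$ acts on functions of $M$ as
\begin{equation}\label{L}
L_\ep u=\Delta^2u-b\Delta u+au-\diver(T_\ep\nabla u)+f_\ep u.
\end{equation}
Here $a>0$ and $b\ge2\sqrt a$ are independent of $\ep$, $T_\ep$ is a smooth field of symmetric endomorphisms, $f_\ep$ is a smooth function, and $\sup_M(|T_\ep|+|f_\ep|)=O(\ep^2)$. For small $\ep$, the scalar curvature and the $Q$-curvature of $g_\ep+h$ are positive.
\end{lemma}

\begin{proof}
The quantities $\scal_{g_\ep}$, $|\Ric_{g_\ep}|$ and $\Delta\scal_{g_\ep}$ are $O(\ep^2)$, while
\[
\scal_{g_\ep+h}=\scal_{g_\ep}+m\Lambda_0,\qquad|\Ric_{g_\ep+h}|^2=|\Ric_{g_\ep}|^2+m\Lambda_0^2 .
\]
So \eqref{Q} and \eqref{P} give \eqref{L}, with $T_\ep=c_N\scal_{g_\ep}\mathrm{Id}-\frac4{N-2}\Ric_{g_\ep}$, $f_\ep=\frac{N-4}2Q_{g_\ep+h}-a=O(\ep^2)$ and
\[
b=c_Nm\Lambda_0,\qquad a=\frac{N-4}2\Big(d_Nm-\frac2{(N-2)^2}\Big)m\Lambda_0^2 .
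\]
The sign of $a$ is that of $m(N^3-4N^2+16N-16)-16(N-1)^2$. For $m\ge3$ this is at least $(N-4)^2(3N-4)>0$. For $m=2$ it equals $2(N-2)(N^2-10N+12)$, which is positive when $N\ge9$. Hence $a>0$, and the last assertion follows. Finally,
\[
b^2-4a=\frac{4Nm^2\Lambda_0^2}{(N-1)^2(N-2)^2}+\frac{4(N-4)m\Lambda_0^2}{(N-2)^2}>0.\qedhere
\]
\end{proof}

For Theorem \ref{main} we put $q=\frac{N+4}{N-4}$. For Theorem \ref{main2} we define $L_\ep$ by \eqref{L} with $T_\ep=0$ and $f_\ep=0$. In both cases the operator in the theorem acts on functions of $M$ as $\ep^{-4}L_\ep$. After multiplying the unknown by a constant, the equation to solve is therefore
\begin{equation}\label{eq}
L_\ep u=u^{p-1},\qquad u>0,\qquad\text{where } p=q+1 .
\end{equation}
In both cases $p>2$, and $p<\frac{2n}{n-4}$ if $n>4$; in the first case this is because $N>n$. Moreover,
\begin{equation}\label{factor}
t^2+bt+a=(t+\alpha)(t+\beta)\quad\text{for some }\alpha,\beta>0 .
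\end{equation}

\section{The variational setting}\label{s3}

For $u\in H^2(M)\setminus\{0\}$ let
\[
E_\ep(u)=\int_M\big((\Delta u)^2+b|\nabla u|^2+au^2\big)\,dv,\qquad Y_\ep(u)=\frac{E_\ep(u)}{\|u\|_p^2}.
\]
Let $\langle u,w\rangle_\ep$ be the symmetric bilinear form on $H^2(M)$ that extends $\int_M wL_\ep u\,dv$, and write $\|u\|_\ep^2=\langle u,u\rangle_\ep$. The bound on $T_\ep$ and $f_\ep$ gives, uniformly in $u$,
\begin{equation}\label{norm}
\|u\|_\ep^2=E_\ep(u)+\int_M\big(T_\ep\nabla u\cdot\nabla u+f_\ep u^2\big)\,dv=(1+O(\ep^2))E_\ep(u).
\end{equation}
For small $\ep$, then, $\|\cdot\|_\ep$ is an equivalent Hilbert norm on $H^2(M)$. With $u^+=\max\{u,0\}$ and $d>0$, define
\[
\Sigma_{\ep,d}=\big\{u\in H^2(M):\ \|u\|_\ep=1,\ \ \|u^+\|_p^2\ge1/d\big\}.
\]
We need two known results. The first is \cite[Theorem A]{GM}. For the second see \cite[Chapter 5]{Willem}.

\begin{GM}
On a closed connected manifold of dimension at least $5$, suppose that $\scal_\g\ge0$ and $0\not\equiv Q_\g\ge0$. Then a nonzero function $u\in C^4$ with $P_\g u\ge0$ is positive.
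\end{GM}

\begin{LS}
Let $J$ be a $C^1$ functional on a Hilbert space, bounded below on the unit sphere $V$. If $J|_V$ satisfies the Palais-Smale condition at all levels up to and including $c$, then $J^c=\{u\in V:J(u)\le c\}$ contains at least $\Cat(J^c)$ critical points of $J|_V$.
\end{LS}

\begin{proposition}\label{count}
For small $\ep$ and any $d>0$, Equation \eqref{eq} has at least $\Cat(\Sigma_{\ep,d})$ smooth solutions.
\end{proposition}

\begin{proof}
The functional $J(u)=-\int_M(u^+)^p\,dv$ is $C^1$ and bounded on $V=\{\|u\|_\ep=1\}$, and $\Sigma_{\ep,d}=J^c$ for $c=-d^{-p/2}<0$. Define $K(u)\in H^2(M)$ by $\langle K(u),w\rangle_\ep=\int_M(u^+)^{p-1}w\,dv$. The map $K$ is compact, because the embedding $H^2(M)\subset L^p(M)$ is. The gradient of $J|_V$ at $u$ is
\[
-p\big(K(u)+J(u)u\big).
\]
Suppose that this tends to $0$ along a sequence $u_j\in V$ and that $J(u_j)$ has a negative limit. Along a subsequence $K(u_j)$ converges, and then so does $u_j$. Thus the Palais-Smale condition holds at negative levels, and $\Sigma_{\ep,d}$ contains at least $\Cat(\Sigma_{\ep,d})$ critical points.

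For such a critical point $u$, the nonzero function $w=|J(u)|^{-1/(p-2)}u$ is a weak solution of $L_\ep w=(w^+)^{p-1}$. Different points $u$ give different functions $w$. As $p$ is subcritical, the usual bootstrap puts $w$ in $W^{4,s}$ for all $s<\infty$. Then $(w^+)^{p-1}\in C^1$, and $w\in C^4$ by Schauder theory.

It remains to see that $w>0$. In the case of Theorem \ref{main}, this follows from Lemma \ref{product} and the theorem of Gursky and Malchiodi on $M\times X$. In the case of Theorem \ref{main2}, we apply the second order maximum principle twice to $(-\Delta+\alpha)(-\Delta+\beta)w\ge0$. Being positive, $w$ is smooth.
\end{proof}

\section{The limit functional on $\re^n$}\label{s4}

Write $\Delta_0$ and $D$ for the Euclidean Laplacian and derivative. For $v\in H^2(\re^n)\setminus\{0\}$ put
\[
E(v)=\int_{\re^n}\big((\Delta_0v)^2+b|Dv|^2+av^2\big)\,dz,\qquad Y(v)=\frac{E(v)}{\|v\|_p^2},\qquad S=\inf Y .
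\]
By the Sobolev embedding, $S>0$ and $Y$ is continuous.

We need a radial test function, because it can be placed at a point of $M$ without choosing a frame. In \cite{APR} it comes from the radial minimizer found by Denis Bonheure and Robson Nascimento \cite{BN}; see also \cite{BCDN} for a proof of symmetry by rearrangement. An almost minimizer is enough for us. We obtain one by rearranging in the dual problem, as Elliott Lieb did in \cite{Lieb}.

Let $\phi^*$ denote the symmetric decreasing rearrangement of $|\phi|$; it has the same $L^s$ norms as $\phi$. The Riesz inequality \cite[Theorem 3.7]{LL} says in particular that
\begin{equation}\label{riesz}
\int_{\re^n}\phi\,(G*\phi)\,dz\le\int_{\re^n}\phi^*\,(G*\phi^*)\,dz
\end{equation}
for $\phi\in L^2(\re^n)$ and any nonnegative, radial, radially decreasing $G\in L^1(\re^n)$.

\begin{lemma}\label{radial}
For every $\kappa>1$ there is a nonzero radial function $v\in C_c^\infty(\re^n)$ with $v\ge0$ and $Y(v)<\kappa S$.
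\end{lemma}

\begin{proof}
Let $\Gamma_t(z)=(4\pi t)^{-n/2}e^{-|z|^2/4t}$ and
\[
G=\int_0^\infty\!\!\int_0^\infty e^{-\alpha s-\beta t}\,\Gamma_{s+t}\,ds\,dt .
\]
This kernel is positive, integrable, radial and radially decreasing. By \eqref{factor} its Fourier transform is $(|\xi|^4+b|\xi|^2+a)^{-1}$, so convolution with $G$ inverts $\Delta_0^2-b\Delta_0+a$ on $L^2$.

Choose $u\in C_c^\infty(\re^n)$ with $\|u\|_p=1$ and $E(u)<\kappa S$. Put $\phi=|u|^{p-2}u$, so that $\phi\in L^2$ and $\|\phi\|_{p/(p-1)}=1$. The functions $w=G*\phi$ and $v=G*\phi^*$ belong to $H^4(\re^n)$, and $v$ is radial and nonnegative. Inequality \eqref{riesz} reads $E(w)\le E(v)$. The Cauchy-Schwarz inequality for $E$ and H\"older's inequality now give
\[
1=\Big(\int\phi u\Big)^2\le E(w)E(u)\le E(v)E(u),\qquad E(v)=\int\phi^*v\le\|v\|_p .
\]
Hence $v\neq0$ and $Y(v)\le1/E(v)\le E(u)<\kappa S$. To finish, approximate $v$ in $H^2$ using nonnegative radial cut-off functions and mollifiers.
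\end{proof}

\section{The functional on a general Riemannian manifold}\label{s5}

Let $r$ be smaller than the injectivity radius of $g$. Given $x\in M$, identify $T_xM$ with $\re^n$ by a $g$-orthonormal basis. If $v\in H^2(\re^n)$ has compact support in the ball $\{|z|<r/\ep\}$, define $v_{x,\ep}\in H^2(M)$ by
\[
v_{x,\ep}(\exp_x(\ep z))=v(z)\quad\text{for }|z|<r/\ep,\qquad v_{x,\ep}=0\quad\text{outside }B_g(x,r).
\]
Every element of $H^2(M)$ with compact support in $B_g(x,r)$ has this form.

\begin{lemma}\label{compare}
For every $\kappa>1$ there is $r_0(\kappa)>0$ such that, for all $r\le r_0(\kappa)$, $\ep\le1$, $x\in M$ and $v\neq0$ as above,
\[
\kappa^{-1}Y(v)\le Y_\ep(v_{x,\ep})\le\kappa Y(v).
\]
\end{lemma}

\begin{proof}
Let $g_{ij}$ be the coefficients of $g$ in normal coordinates at $x$. In the chart $z\mapsto\exp_x(\ep z)$ the coefficients of $g_\ep$ are $g_{ij}(\ep z)$. On $\{|z|<r/\ep\}$ they are within $O(r)$ of $\delta_{ij}$ in the $C^1$ norm, uniformly in $x$ and $\ep$. So in this chart the volume element of $g_\ep$ is $(1+O(r))\,dz$, and
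\[
|\nabla v|^2=(1+O(r))|Dv|^2,\qquad\Delta v=\Delta_0v+O(r)\big(|D^2v|+|Dv|\big).
\]
Since $\int|D^2v|^2\,dz=\int(\Delta_0v)^2\,dz\le E(v)$, it follows that $E_\ep(v_{x,\ep})=(1+O(r))E(v)$. Also $\|v_{x,\ep}\|_p=(1+O(r))\|v\|_p$, and the lemma follows.
\end{proof}

\section{Concentration for functions of low energy}\label{s6}

To each nonzero $u\in H^2(M)$ we associate the probability measure $\mu_u=\|u\|_p^{-p}\,|u|^p\,dv$ on $M$.

\begin{theorem}\label{conc}
Fix $\kappa>1$ and $0<r\le r_0(\kappa)$. There is $\ep_0>0$ such that, for every $\ep\in(0,\ep_0)$ and every nonzero $u\in H^2(M)$, some point $x\in M$ satisfies
\[
\mu_u\big(B_g(x,r)\big)^{1-\frac2p}\ \ge\ \frac{S}{\kappa^2\,Y_\ep(u)} .
\]
\end{theorem}

\begin{proof}
Cover $M$ by finitely many balls $B_i=B_g(x_i,r)$ and choose $\chi_i\in C_c^\infty(B_i)$ with $\sum_i\chi_i^2=1$. These choices do not depend on $\ep$, so in the metric $g_\ep$ we have $|\nabla\chi_i|+|\Delta\chi_i|=O(\ep)$.

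Write $\mathcal Du=(\Delta u,\sqrt b\,\nabla u,\sqrt a\,u)$, so that $E_\ep(u)=\int_M|\mathcal Du|^2dv$. The difference
\[
\mathcal D(\chi_iu)-\chi_i\mathcal Du=\big(2\nabla\chi_i\cdot\nabla u+u\Delta\chi_i,\ \sqrt b\,u\nabla\chi_i,\ 0\big)
\]
is bounded pointwise by $C\ep|\mathcal Du|$, with $C$ independent of $u$ and $\ep$. For small $\ep$ we have $\sum_i(|\chi_i|+C\ep)^2\le\kappa$ on $M$, and therefore
\begin{equation}\label{ims}
\sum_iE_\ep(\chi_iu)\le\kappa E_\ep(u).
\end{equation}

Normalize $\|u\|_p=1$ and let $\sigma=\max_i\mu_u(B_i)$. We use in turn H\"older's inequality, the lower bound in Lemma \ref{compare} and \eqref{ims}:
\[
1=\sum_i\int_{B_i}(\chi_iu)^2|u|^{p-2}\,dv
\le\sigma^{1-\frac2p}\sum_i\|\chi_iu\|_p^2
\le\sigma^{1-\frac2p}\,\frac\kappa S\sum_iE_\ep(\chi_iu)
\le\sigma^{1-\frac2p}\,\frac{\kappa^2}S\,Y_\ep(u).
\]
This is the desired inequality.
\end{proof}

\section{The Lusternik-Schnirelmann category of $\Sigma_{\ep,d}$}\label{s7}

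By Proposition \ref{count}, Theorems \ref{main} and \ref{main2} are consequences of the next result.

\begin{theorem}\label{cat}
There is $d>0$ such that $\Cat(\Sigma_{\ep,d})\ge\Cat(M)$ for every sufficiently small $\ep>0$.
\end{theorem}

\begin{proof}
As in \cite{BBM}, we take barycenters in a Euclidean space. Embed $M$ smoothly in some $\re^k$ and let $R$ be its Euclidean diameter. Choose $\rho>0$ such that the open $\rho$-neighborhood $W$ of $M$ admits a continuous retraction $\pi:W\to M$. Then choose, in this order:
\begin{itemize}
\item $\kappa>1$ such that $\eta=\kappa^{-6p/(p-2)}$ satisfies $(1-\eta)R<\rho/2$;
\item $r\le r_0(\kappa)$ such that $|y-x|<\rho/2$ whenever $y\in B_g(x,r)$;
\item a function $v$ as in Lemma \ref{radial}.
\end{itemize}
Put $d=\kappa^3S$. Let $\ep$ be so small that Theorem \ref{conc} applies, that $v$ is supported in $\{|z|<r/\ep\}$, and that \eqref{norm} gives $\kappa^{-1}E_\ep(u)\le\|u\|_\ep^2\le\kappa E_\ep(u)$ for all $u$.

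Since $v$ is radial, $v_{x,\ep}(y)$ does not depend on the basis chosen in $T_xM$. Using local smooth frames, we see that it is a smooth function of $(x,y)$. Moreover $v_{x,\ep}\ge0$, and by Lemma \ref{compare}
\[
\frac{\|v_{x,\ep}\|_\ep^2}{\|v_{x,\ep}\|_p^2}\le\kappa Y_\ep(v_{x,\ep})\le\kappa^2Y(v)<d .
\]
So $\mathbf i(x)=v_{x,\ep}/\|v_{x,\ep}\|_\ep$ defines a continuous map $\mathbf i:M\to\Sigma_{\ep,d}$.

In the other direction, consider the continuous map
\[
\mathbf c:\Sigma_{\ep,d}\to\re^k,\qquad\mathbf c(u)=\int_My\,d\mu_u(y).
\]
If $u\in\Sigma_{\ep,d}$, then $Y_\ep(u)\le\kappa\|u\|_\ep^2/\|u^+\|_p^2\le\kappa^4S$. Theorem \ref{conc} gives a point $x\in M$ with $\mu_u(B_g(x,r))\ge\eta$, and so
\[
|\mathbf c(u)-x|\le\rho/2+(1-\eta)R<\rho .
\]
Thus $\mathbf c$ takes values in $W$.

The function $\mathbf i(x)$ is supported in $B_g(x,r)$, so $|\mathbf c(\mathbf i(x))-x|\le\rho/2$. Hence $\pi\big((1-t)x+t\,\mathbf c(\mathbf i(x))\big)$ is a homotopy from the identity of $M$ to $\pi\circ\mathbf c\circ\mathbf i$.

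Finally, let $A$ be closed and contractible in $\Sigma_{\ep,d}$. The inclusion of the closed set $\mathbf i^{-1}(A)$ in $M$ is homotopic to the restriction of $\pi\circ\mathbf c\circ\mathbf i$. This restriction factors through the inclusion $A\subset\Sigma_{\ep,d}$, so it is null-homotopic. Pulling back covers by $\mathbf i$ therefore gives $\Cat(M)\le\Cat(\Sigma_{\ep,d})$.
\end{proof}

\end{document}
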